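\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\begin{center}
{\bf\Large A short construction of $p$-energy on\\[3pt] conductively homogeneous compact metric spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
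\end{center}

\begin{abstract}
Kigami constructed a $p$-energy on every $p$-conductively homogeneous compact metric space whose Ahlfors regular conformal dimension is less than $p$, and a local regular Dirichlet form when $p=2$. We give a short, self-contained proof of this theorem and of his two characterizations of conductive homogeneity. One recursion for the largest resistance inside a cell yields a discrete Morrey inequality. The energy is then obtained as a limit of graph energies of point values. The proof uses no combinatorial modulus, partition of unity, Poincar\'e constant or $\Gamma$-convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the unit interval. Let $p>1$. By a variant of a theorem of F.~Riesz \cite{Ri}, a function $f$ on $[0,1]$ belongs to $W^{1,p}$ exactly when
\[
\sup_{n\ge0}\ (2^{p-1})^n\sum_{I}(\osc_I f)^p<\infty ,
\]
where $I$ runs over the closed dyadic intervals of length $2^{-n}$ and $\osc_If=\sup_If-\inf_If$. We will see that the Sobolev spaces of Kigami \cite{K} have the same description, and that it leads to a short proof of his construction.

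That construction has its origin in the Sierpi\'nski carpet. After Barlow and Bass \cite{BB} had built a diffusion there, Kusuoka and Zhou \cite{KZ} obtained a Dirichlet form by rescaling energies on approximating graphs. Shimizu \cite{Sh} extended their method to exponents $p$ above the Ahlfors regular conformal dimension. Kigami \cite{K} identified a condition, conductive homogeneity, under which the method works on a general compact metric space.

To state his results, let $(K,d)$ be a compact connected metric space with a probability measure $\mu$. Suppose that $K$ is divided successively into cells $K_w$ indexed by a rooted tree $T=\bigcup_{n\ge0}T_n$. Write $S^m(w)$ for the descendants of $w$ after $m$ generations. Distinct $u,v\in T_n$ are joined by an edge, $u\sim v$, if $K_u\cap K_v\ne\emptyset$. Let $\Gamma_j(w)$ be the closed ball of radius $j$ about $w$ in this graph. Our standing assumptions, which involve an integer $M\ge1$ and a ratio $r\in(0,1)$, are listed in Section~\ref{FRW}. They follow from those of \cite{K}.

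Fix $p\ge1$. For $A\subseteq T_n$ and $f:A\to\R$, let
\[
\E_A(f)=\sum_{\{u,v\}\subseteq A,\ u\sim v}|f(u)-f(v)|^p,\qquad \E_n=\E_{T_n}.
\]
An \emph{$m$-cutoff} of $w\in T_n$ is a function $h:T_{n+m}\to[0,1]$ that equals $1$ on $S^m(w)$ and vanishes off $S^m(\Gamma_M(w))$. The \emph{conductance constants} are
\[
C_m(w)=\min\{\E_{n+m}(h)\mid h\text{ is an $m$-cutoff of }w\},\qquad C_m=\sup_{w\in T}C_m(w).
\]
Let $Q_mf(w)$ be the mean of $f$ over $S^m(w)$ with the weights $\mu(K_v)/\mu(K_w)$, $v\in S^m(w)$. For $u\sim v$, the \emph{neighbor disparity constant} $D_m(u,v)$ is the least constant such that
\[
|Q_mf(u)-Q_mf(v)|^p\le D_m(u,v)\,\E_{S^m(\{u,v\})}(f)
\]
for all $f$. Put $D_m=\sup_{u\sim v}D_m(u,v)$. In the notation of \cite{K}, $M=M_*$, $C_m=\E_{M_*,p,m}$ and $D_m=\sigma_{p,m}$.

\begin{definition}
$K$ is \emph{$p$-conductively homogeneous} if $\sup_{m\ge0}C_mD_m<\infty$.
\end{definition}

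The three theorems below are Kigami's, and carry the same numbers in the preprint version of \cite{K}, whose definitions we follow. The symbols $\lesssim$ and $\asymp$ hide constants that are independent of cells, levels, points and functions.

\begin{theorem}\label{T1}
$K$ is $p$-conductively homogeneous if and only if there is $\sigma>0$ such that
\[
C_m(w)\asymp\sigma^{-m}\qquad\text{and}\qquad D_m(u,v)\asymp\sigma^m
\]
for all $m\ge0$, all $w$ with $\Gamma_M(w)\ne T_{|w|}$, and all edges $u\sim v$.
\end{theorem}

The restriction on $w$ is necessary, since $C_m(w)=0$ if $\Gamma_M(w)=T_{|w|}$. The main theorem is the following, in which $\dim_{AR}$ denotes the Ahlfors regular conformal dimension.

\begin{theorem}\label{T2}
Let $p>\dim_{AR}(K,d)$ and let $K$ be $p$-conductively homogeneous. For $f\in L^p(K,\mu)$ and $w\in T_m$, let $P_mf(w)$ be the $\mu$-average of $f$ over $K_w$. Put
\[
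\N_p(f)=\sup_{m\ge0}\big(\sigma^m\E_m(P_mf)\big)^{1/p},\qquad \W^p=\{f\in L^p(K,\mu)\mid\N_p(f)<\infty\}.
\]
\begin{enumerate}
\item[\rm(1)] $\W^p$ is a dense subspace of $(C(K),\|\cdot\|_\infty)$. The semi-norm $\N_p$ vanishes exactly on the constants, and $(\W^p,\|\cdot\|_{L^p}+\N_p)$ is a Banach space.
\item[\rm(2)] There is $\hE_p:\W^p\to[0,\infty)$ such that $\hE_p^{1/p}$ is a semi-norm equivalent to $\N_p$. It has the Markov property: if $f\in\W^p$, then $\overline f=(f\vee0)\wedge1\in\W^p$ and $\hE_p(\overline f)\le\hE_p(f)$.
\item[\rm(3)] The exponent $\tau=\log\sigma/\log(1/r)$ is positive, and for $x,y\in K$,
\[
\sup_{f\in\W^p,\ \hE_p(f)\ne0}\frac{|f(x)-f(y)|^p}{\hE_p(f)}\asymp d(x,y)^\tau .
\]
\item[\rm(4)] If $p=2$, then $(\hE_2,\W^2)$ is a strongly local regular Dirichlet form on $L^2(K,\mu)$.
\end{enumerate}
\end{theorem}

The third theorem is the criterion by which homogeneity is checked in the examples of \cite{K}. For distinct $u,v\in A\subseteq T_n$, set
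\[
C_m(u,v,A)=\min\{\E_{S^m(A)}(f)\mid f=1\text{ on }S^m(u),\ f=0\text{ on }S^m(v)\}.
\]
Let $R_m$ be the largest resistance inside a cell at depth $m$, that is, the least constant such that
\begin{equation}\label{defR}
(\osc_{S^m(w)}f)^p\le R_m\,\E_{S^m(w)}(f)\qquad\text{for all $w\in T$ and all $f$.}
\end{equation}

\begin{theorem}\label{T3}
Let $p>\dim_{AR}(K,d)$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $K$ is $p$-conductively homogeneous.
\item[\rm(b)] {\rm(Knight move condition)} For each $k\ge1$ there is $c(k)>0$ such that $C_m\le c(k)\,C_m(u,v,S^k(w))$ for all $m\ge0$, $w\in T$ and distinct $u,v\in S^k(w)$.
\item[\rm(c)] $\sup_{m\ge0}C_mR_m<\infty$.
\end{enumerate}
\end{theorem}

Kigami's statement is the equivalence of (a) and (b). We add (c), a discrete Morrey inequality, because both that equivalence and Theorem~\ref{T2} follow quickly from it. Our proof differs from the original in three places.

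{\bf 1.} The sub-multiplicativity of $C_m$ is proved in \cite[Section 4]{K} by passing to moduli of path families. We take a maximum of rescaled cutoffs. Gluing by a maximum is borrowed from the arguments for moduli in \cite{BK,CP,K}, but we apply it to the functions themselves.

{\bf 2.} The implication (b)$\Rightarrow$(a) occupies \cite[Sections 15--17]{K}, where it passes through extension operators and Poincar\'e constants. We replace these sections by the recursion \eqref{rec}. The underlying idea, that a function of bounded energy is nearly constant on small cells and can therefore be truncated, comes from \cite{KZ,K} and is also used in \cite{CQW}. In those works a H\"older estimate has to be proved first. In the recursion, $R_m$ itself controls the small cells.

{\bf 3.} In \cite[Section 6]{K} the energy is a $\Gamma$-limit, preceded by an Arzel\`a--Ascoli theorem for discontinuous functions and a closability argument. For $p=2$ a second form is built to get locality, and its Markov property requires an argument from \cite{BBKT}. Here a single lemma gives continuity, cutoff functions and the equivalence of semi-norms. The energy is given by one formula, \eqref{energy}, in which the Markov property and locality hold term by term.

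Among later works, the closest to the third point is that of Kajino and Shimizu \cite{KS}. They obtain contraction properties by taking pointwise limits of Korevaar--Schoen functionals, and we follow the same principle. Their application to the present setting builds on the results of \cite{K} and assumes that $\mu$ is Ahlfors regular. Energies of point values are standard on finitely ramified sets \cite{HPS} and have been used on carpets \cite{GY,Sh}. Cao, Qiu and Wang \cite{CQW} use them in a short construction for $p=2$ on a class of symmetric self-similar carpets. For $p\le\dim_{AR}$ on carpets, a range which Theorem~\ref{T2} does not address, see Murugan and Shimizu \cite{MS} and Murugan \cite{Mu}. The latter also rests on a contracting recursion, for a different quantity.

Section~\ref{FRW} fixes the assumptions. Sections~\ref{CON} and \ref{DIS} treat $C_m$ and $D_m$. Theorems~\ref{T1} and \ref{T3} are proved in Section~\ref{HOM}, and Theorem~\ref{T2} in Section~\ref{CPE}. The appendix compares our assumptions with those of \cite{K}. The outside facts we use are Fekete's lemma, martingale convergence, the Stone--Weierstrass theorem and the existence of a free ultrafilter.

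\section{Framework}\label{FRW}

Let $(K,d)$ be a compact connected metric space with more than one point. Let $T$ be a locally finite tree with root $\phi$ and parent map $\pi$, and let $T_n$ be the set of vertices $w$ of depth $|w|=n$. For $A\subseteq T_n$, put $S^m(A)=\{v\in T_{n+m}\mid\pi^m(v)\in A\}$. The cells $K_w$ are non-empty compact sets with $K_\phi=K$ and $K_w=\bigcup_{v\in S^1(w)}K_v$. We make two assumptions.

\begin{assumption}\label{A1}
There are integers $M,L,k_0\ge1$ and $\gamma\in(0,1)$ such that the following hold for all $w\in T$.
\begin{enumerate}
\item[(1)] $K_w$ is connected and $\#\Gamma_1(w)\le L$. Also $\max_{v\in T_n}\diam K_v\to0$ as $n\to\infty$.
\item[(2)] Some $z\in S^{k_0}(w)$ satisfies $\Gamma_M(z)\subseteq S^{k_0}(w)$.
\item[(3)] $\mu$ is a Borel probability measure with $\mu(K_w)=\sum_{v\in S^1(w)}\mu(K_v)$, and $\mu(K_v)\ge\gamma\mu(K_w)$ for $v\in S^1(w)$.
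\end{enumerate}
\end{assumption}

\begin{assumption}\label{A2}
There are $r\in(0,1)$ and $c_0\ge1$ such that, for all $n\ge0$, $w\in T_n$ and $v\in T_n\setminus\Gamma_M(w)$,
\[
\diam K_w\le c_0r^n\qquad\text{and}\qquad d(K_w,K_v)\ge c_0^{-1}r^n .
\]
\end{assumption}

We record some immediate consequences. The map $\pi$ does not increase graph distances. We have $\#\Gamma_j(w)\le L^j$ and $\#S^m(w)\le\gamma^{-m}$. The measure $\mu$ has full support, and distinct cells of one level overlap in a null set. Since the cells are connected, $S^m(w)$ is a connected graph, and so is $S^m(\{u,v\})$ when $u\sim v$. Since the cells shrink, $\Gamma_M(w)\ne T_{|w|}$ whenever $|w|$ is large.

If $A\subseteq T_n$ is connected, then summing along a simple path gives
\begin{equation}\label{path}
\osc_Af\le\#A\cdot\E_A(f)^{1/p}.
\end{equation}
In particular, $R_m$ and $D_m$ are finite. The indicator of $S^m(w)$ is an $m$-cutoff with energy at most $L\gamma^{-m}$, so $C_m$ is finite too. Finally, each edge lies in at most $L^j$ balls of radius $j$, so \eqref{path} yields
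\begin{equation}\label{balls}
\sum_{v\in T_n}(\osc_{\Gamma_j(v)}f)^p\le L^{j(p+1)}\E_n(f).
\end{equation}

\section{Conductance constant}\label{CON}

In this section we show that $C_m$ is sub-multiplicative, and that it tends to zero when $p>\dim_{AR}(K,d)$.

\begin{proposition}\label{sub}
With $c_*=L^{(2M+1)(p+1)}$, we have $C_{k+m}\le c_*C_kC_m$ for all $k,m\ge0$.
\end{proposition}

\begin{proof}
Fix $w\in T_n$. Let $h$ be a $k$-cutoff of $w$ of least energy. For $v\in T_{n+k}$, let $g_v$ be an $m$-cutoff of $v$ of least energy, and put
\[
b(v)=\begin{cases}1&\text{if }v\in S^k(w),\\ \min_{\Gamma_M(v)}h&\text{otherwise,}\end{cases}
\qquad a(v)=\min_{\Gamma_{M+1}(v)}b .
\]
Each $b(v)$ is a value of $h$ on $\Gamma_M(v)$. Hence
\begin{equation}\label{ba}
0\le b(v)-a(v)\le\osc_{\Gamma_{2M+1}(v)}h .
\end{equation}
For $u\in T_{n+k+m}$, define
\[
F_v(u)=a(v)+\big(b(v)-a(v)\big)g_v(u),\qquad H(u)=\max_{v\in\Gamma_M(\pi^mu)}F_v(u).
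\]
Since $F_v\le b(v)$, with equality on $S^m(v)$,
\begin{equation}\label{sandwich}
b(\pi^mu)\le H(u)\le\max_{\Gamma_M(\pi^mu)}b .
\end{equation}
Thus $0\le H\le1$, and $H=1$ on $S^{k+m}(w)$. Suppose that $\pi^{k+m}u\notin\Gamma_M(w)$. Then $h(\pi^mu)=0$ and $\Gamma_M(\pi^mu)$ misses $S^k(w)$. So $b=0$ on $\Gamma_M(\pi^mu)$, and $H(u)=0$. Therefore $H$ is a $(k+m)$-cutoff of $w$.

Let $u\sim u'$ with $H(u)\ge H(u')$. Choose $v\in\Gamma_M(\pi^mu)$ with $H(u)=F_v(u)$. We claim that $H(u')\ge F_v(u')$. This is clear if $v\in\Gamma_M(\pi^mu')$. Otherwise $g_v(u')=0$ and $\pi^mu'\in\Gamma_{M+1}(v)$, so \eqref{sandwich} gives
\[
F_v(u')=a(v)\le b(\pi^mu')\le H(u').
\]
It follows that $|H(u)-H(u')|\le|F_v(u)-F_v(u')|$. Summing over edges and using \eqref{ba} and \eqref{balls}, we get
\[
\E_{n+k+m}(H)\le\sum_{v\in T_{n+k}}\big(b(v)-a(v)\big)^pC_m(v)\le c_*\,C_k(w)\max_{v\in T_{n+k}}C_m(v).\qedhere
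\]
\end{proof}

Recall that $\dim_{AR}(K,d)$ is the infimum of the $q>0$ for which there are a metric $\rho$ on $K$, a homeomorphism $\eta$ of $[0,\infty)$ and a Borel measure $\nu$ such that
\begin{equation}\label{qs}
d(x,y)\le t\,d(x,z)\ \Longrightarrow\ \rho(x,y)\le\eta(t)\rho(x,z),
\end{equation}
and $\nu(B_\rho(x,s))\asymp s^q$ for $0<s\le\diam(K,\rho)$. The next proposition is the easy half of a known characterization of this dimension \cite{CP,K20}. We include the usual argument.

\begin{proposition}\label{decay}
If $p>\dim_{AR}(K,d)$, then $C_m\to0$ as $m\to\infty$.
\end{proposition}

\begin{proof}
Take $q<p$ and $\rho,\eta,\nu$ as above, and write $\delta_u=\diam(K_u,\rho)$. By Assumptions~\ref{A1}(2) and \ref{A2}, each $K_u$ contains a point $x_u$ whose $d$-distance from all other cells of the same level is at least $c_0^{-1}r^{|u|+k_0}$. By \eqref{qs}, its $\rho$-distance from them is $\gtrsim\delta_u$. Hence the cells of one level contain disjoint $\rho$-balls $B_u\subseteq K_u$ with $\delta_u^q\lesssim\nu(B_u)$.

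Fix $w\in T_n$ with $\Gamma_M(w)\ne T_n$, and let $Z=\bigcup_{v\in T_n\setminus\Gamma_M(w)}K_v$. Choose $x_0\in K_w$ and $z_0\in Z$ realizing $\Delta=\rho(K_w,Z)>0$. Then $d(x_0,z_0)\ge c_0^{-1}r^n$. Put $U=S^m(\Gamma_{M+1}(w))$, and let $u\in U$ and $x\in K_u$. Since $d(x_0,x)\lesssim r^n$, \eqref{qs} gives $\rho(x_0,x)\lesssim\Delta$. Consequently,
\[
\sum_{u\in U}\delta_u^q\lesssim\sum_{u\in U}\nu(B_u)\lesssim\Delta^q .
\]
Moreover, some $z\in\{x_0,z_0\}$ has $d(x,z)\ge r^n/(2c_0)$, and $\rho(x,z)\lesssim\Delta$. Applying \eqref{qs} with $y\in K_u$ gives $\delta_u\lesssim\eta(2c_0^2r^m)\Delta$.

The function $h(u)=\max\{1-\rho(x_u,K_w)/\Delta,\,0\}$ on $T_{n+m}$ is an $m$-cutoff of $w$. Along an edge $u\sim v$ it changes by at most $(\delta_u+\delta_v)/\Delta$, and it does not change unless $u,v\in U$. Therefore, uniformly in $w$,
\[
C_m(w)\lesssim\sum_{u\in U}(\delta_u/\Delta)^p\lesssim\eta(2c_0^2r^m)^{p-q}\longrightarrow0 .\qedhere
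\]
\end{proof}

\section{Neighbor disparity constant}\label{DIS}

The two lemmas of this section follow \cite{KZ} and \cite[Section 5]{K}. The first says that $D_m$ controls the effect of averaging on energy.

\begin{lemma}\label{avg}
For $A\subseteq T_n$ and $f:S^m(A)\to\R$,
\begin{equation}\label{avgeq}
\E_A(Q_mf)\le LD_m\,\E_{S^m(A)}(f).
\end{equation}
In particular, $D_{k+m}\le LD_kD_m$ for all $k,m\ge0$.
\end{lemma}

\begin{proof}
Sum the inequality defining $D_m(u,v)$ over the edges $\{u,v\}$ of $A$. A vertex of $S^m(A)$ lies in at most $L$ of the sets $S^m(\{u,v\})$, hence so does an edge. This proves \eqref{avgeq}. For the last assertion, use $Q_{k+m}=Q_kQ_m$ and apply \eqref{avgeq} to $A=S^k(\{u,v\})$.
\end{proof}

\begin{lemma}\label{low}
Let $m\ge0$.
\begin{enumerate}
\item[\rm(1)] If $A\subseteq T_n$ is connected and $u,v\in A$ are distinct, then
\[
L(\#A)^pD_m\,C_m(u,v,A)\ge1 .
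\]
\item[\rm(2)] If $\Gamma_M(w)\ne T_{|w|}$, then $D_m\,C_m(w)\gtrsim1$.
\item[\rm(3)] If $u\sim v$, then $D_m(u,v)\ge\gamma^m/L$. If also $m\ge k_0$, then $D_m(u,v)\,C_{m-k_0}\ge\gamma^{pk_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f=1$ on $S^m(u)$ and $f=0$ on $S^m(v)$, then $\osc_AQ_mf\ge1$. Apply \eqref{path} and \eqref{avgeq}.

(2) The ball $A=\Gamma_{M+1}(w)$ contains some $v\notin\Gamma_M(w)$, and $C_m(w)\ge C_m(w,v,A)$. Apply (1).

(3) For the first bound, test $D_m(u,v)$ with the indicator of $S^m(u)$. For the second, choose $z\in S^{k_0}(u)$ with $\Gamma_M(z)\subseteq S^{k_0}(u)$, and test with an $(m-k_0)$-cutoff $h$ of $z$ of least energy. It satisfies $Q_mh(u)\ge\gamma^{k_0}$ and $Q_mh(v)=0$.
\end{proof}

\section{Conductive homogeneity}\label{HOM}

We now prove the two characterizations. By Lemma~\ref{low}(2) we always have $C_mD_m\gtrsim1$. In particular, $C_m$ and $D_m$ are positive.

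\begin{proof}[Proof of Theorem~\ref{T1}]
The ``if'' part is immediate. Suppose that $K$ is $p$-conductively homogeneous, so that $C_mD_m\asymp1$. The sequences $c_*C_m$ and $LD_m$ are sub-multiplicative. By Fekete's lemma, the finite limits $\alpha=\lim C_m^{1/m}$ and $\sigma=\lim D_m^{1/m}$ exist, and
\[
\alpha^m\le c_*C_m,\qquad\sigma^m\le LD_m .
\]
Since $C_mD_m\asymp1$, we get $\alpha\sigma=1$, and then $C_m\asymp\sigma^{-m}$ and $D_m\asymp\sigma^m$. This gives the upper bounds for $C_m(w)$ and $D_m(u,v)$. The lower bounds follow from Lemma~\ref{low}(2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(a)$\Rightarrow$(b). Apply Lemma~\ref{low}(1) to $A=S^k(w)$, which has at most $\gamma^{-k}$ elements, and use $D_m\lesssim1/C_m$.

(b)$\Rightarrow$(c). By Proposition~\ref{decay}, we can fix $k\ge1$ with $c_*C_k\le4^{-p}$. Then Proposition~\ref{sub} gives
\begin{equation}\label{quarter}
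C_{k+m}^{1/p}\le\tfrac14C_m^{1/p}\qquad(m\ge0).
\end{equation}
Let $f:S^{k+m}(w)\to\R$ have energy at most $1$. Choose $u,v\in S^k(w)$ such that $f$ attains its maximum in $S^m(u)$ and its minimum in $S^m(v)$. Put
\[
a=\min_{S^m(u)}f,\qquad b=\max_{S^m(v)}f .
\]
By \eqref{defR} applied to $u$ and to $v$,
\[
\osc_{S^{k+m}(w)}f\le2R_m^{1/p}+(a-b).
\]
If $a>b$, then $u\ne v$, and the truncation of $(f-b)/(a-b)$ to $[0,1]$ equals $1$ on $S^m(u)$ and $0$ on $S^m(v)$. Its energy is at most $(a-b)^{-p}$, so (b) gives $a-b\le(c(k)/C_m)^{1/p}$. This bound also holds if $a\le b$. We have shown that
\begin{equation}\label{rec}
R_{k+m}^{1/p}\le2R_m^{1/p}+\big(c(k)/C_m\big)^{1/p}.
\end{equation}
Set $t_m=(C_mR_m)^{1/p}$. Multiplying \eqref{quarter} and \eqref{rec}, we obtain
\begin{equation}\label{contr}
t_{k+m}\le\tfrac12t_m+\tfrac14c(k)^{1/p}.
\end{equation}
By induction, $t_m\le\max\{t_0,\dots,t_{k-1},c(k)^{1/p}\}$ for all $m$.

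(c)$\Rightarrow$(a). If $u\sim v$, then some edge joins $S^m(u)$ to $S^m(v)$. Hence a function of energy at most $1$ on $S^m(\{u,v\})$ has oscillation at most $2R_m^{1/p}+1$ there. Thus $(C_mD_m)^{1/p}\le2(C_mR_m)^{1/p}+C_m^{1/p}$, which is bounded.
\end{proof}

\begin{remark}
The proof uses (b) only for one value of $k$, namely any $k\ge1$ with $c_*C_k\le4^{-p}$.
\end{remark}

\section{Construction of $p$-energy}\label{CPE}

In this section we assume the hypotheses of Theorem~\ref{T2}. Proposition~\ref{decay} and Theorems~\ref{T1} and \ref{T3} give
\begin{equation}\label{input}
\sigma>1,\qquad C_m\lesssim\sigma^{-m},\qquad R_m\lesssim\sigma^m .
\end{equation}

\begin{definition}
For an arbitrary function $f:K\to\R$, put
\[
\V(f)=\sup_{n\ge0}\Big(\sigma^n\sum_{w\in T_n}(\osc_{K_w}f)^p\Big)^{1/p}\in[0,\infty].
\]
\end{definition}

The functional $\V$ is a semi-norm where it is finite, and it is lower semicontinuous under pointwise convergence. It does not increase when $f$ is replaced by $|f|$ or $\overline f$. Also,
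\begin{equation}\label{oscV}
\osc_{K_w}f\le\sigma^{-|w|/p}\,\V(f).
\end{equation}
The cells of level $n$ containing a point cover a neighborhood of that point, because the other cells form a finite union of closed sets. Hence $\V(f)<\infty$ implies that $f$ is continuous.

Fix a free ultrafilter on $\mathbb N$, and write $\Lim$ for the limit of a bounded real sequence along it. This operation ignores finitely many terms, extends the ordinary limit, preserves inequalities, and commutes with continuous functions of finitely many sequences. The next lemma lets us pass between $K$ and the graphs in both directions.

\begin{lemma}\label{key}
Let $f_m:T_m\to\R$ be given for all large $m$.
\begin{enumerate}
\item[\rm(1)] If $\V(f)<\infty$ and $\min_{K_w}f\le f_m(w)\le\max_{K_w}f$ for all $w\in T_m$, then $\sigma^m\E_m(f_m)\lesssim\V(f)^p$.
\item[\rm(2)] Suppose that $\|f_m\|_\infty$ and $\sigma^m\E_m(f_m)$ are bounded. For $x\in K$, choose $w_m\in T_m$ with $x\in K_{w_m}$. Then $f_\infty(x)=\Lim_mf_m(w_m)$ is independent of the choice, and
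\[
\V(f_\infty)^p\lesssim\Lim_m\sigma^m\E_m(f_m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u\sim v$, then $K_u$ meets $K_v$, so $|f_m(u)-f_m(v)|\le\osc_{K_u}f+\osc_{K_v}f$. Take $p$-th powers and sum over the edges.

(2) Two choices of $w_m$ are equal or adjacent. The corresponding values of $f_m$ therefore differ by at most $\E_m(f_m)^{1/p}$, which tends to $0$. Now let $w\in T_n$ and $x,y\in K_w$. For $m\ge n$ we may choose the cells containing $x$ and $y$ in $S^{m-n}(w)$. By \eqref{defR} and \eqref{input},
\[
\sigma^n|f_\infty(x)-f_\infty(y)|^p\le\Lim_m\sigma^nR_{m-n}\,\E_{S^{m-n}(w)}(f_m)\lesssim\Lim_m\sigma^m\E_{S^{m-n}(w)}(f_m).
\]
Take the supremum over $x,y\in K_w$ and sum over $w\in T_n$. Since the sets $S^{m-n}(w)$ are disjoint, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
{\bf The space.} We first show that
\begin{equation}\label{WV}
\W^p=\{f\in C(K)\mid\V(f)<\infty\}\qquad\text{and}\qquad\N_p\asymp\V .
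\end{equation}
If $\V(f)<\infty$, then Lemma~\ref{key}(1) with $f_m=P_mf$ gives $\N_p(f)\lesssim\V(f)$.

Conversely, let $f\in\W^p$ and $f_m=P_mf$. By \eqref{defR} at the root and \eqref{input}, $\osc_{T_m}f_m\lesssim\N_p(f)$. The weighted mean of $f_m$ is $\int f\,d\mu$, so $\|f_m\|_\infty$ is bounded. Lemma~\ref{key}(2) now gives $\V(f_\infty)\lesssim\N_p(f)$. Up to null sets, the cells form a refining sequence of finite partitions. They generate the Borel sets, because every open set is a union of cells. By martingale convergence, $f_\infty=f$ almost everywhere. Since $\mu$ has full support, $f_\infty$ is the only continuous representative of $f$. This proves \eqref{WV}.

By \eqref{oscV} at the root, $\osc_Kf\le\V(f)$. So $\N_p$ vanishes exactly on the constants, and $\|f\|_\infty\le\|f\|_{L^p}+\V(f)$. A Cauchy sequence $(\varphi_j)$ in $\W^p$ therefore converges uniformly to some $\varphi$, and
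\[
\V(\varphi-\varphi_j)\le\liminf_{i\to\infty}\V(\varphi_i-\varphi_j)\longrightarrow0\qquad(j\to\infty).
\]
Thus $\W^p$ is complete.

\smallskip\noindent
{\bf Density.} Let $w\in T_n$. For $m\ge n$, let $f_m$ be an $(m-n)$-cutoff of $w$ of least energy. Then $\sigma^m\E_m(f_m)\lesssim\sigma^n$ by \eqref{input}. Lemma~\ref{key}(2) produces $h_w=f_\infty\in\W^p$ with
\begin{equation}\label{hw}
h_w=1\text{ on }K_w,\qquad h_w=0\text{ on }K_v\text{ for }v\in T_n\setminus\Gamma_M(w),\qquad\V(h_w)^p\lesssim\sigma^n .
\end{equation}
Since the cells shrink, these functions separate points. The linear space $\W^p$ also contains the constants and is closed under $f\mapsto|f|$. By the lattice form of the Stone--Weierstrass theorem, it is dense in $C(K)$. This completes (1).

\smallskip\noindent
{\bf The energy.} Choose any points $x_w\in K_w$, $w\in T$, and define
\begin{equation}\label{energy}
\hE_p(f)=\Lim_m\ \sigma^m\sum_{\{u,v\}\subseteq T_m,\ u\sim v}|f(x_u)-f(x_v)|^p\qquad(f\in\W^p).
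\end{equation}
Apply Lemma~\ref{key} to $f_m(w)=f(x_w)$. Its first part shows that the sequence in \eqref{energy} is bounded and that $\hE_p(f)\lesssim\V(f)^p$. By continuity $f_\infty=f$, so its second part gives $\V(f)^p\lesssim\hE_p(f)$. Homogeneity, the triangle inequality for $p$-th roots, and the Markov property hold for each $m$, and they pass to the limit. This proves (2).

\smallskip\noindent
{\bf The two-sided estimate.} Let $x\ne y$. Let $n$ be the least level at which there are $w,v\in T_n$ with $x\in K_w$, $y\in K_v$ and $v\notin\Gamma_M(w)$. Then $n\ge1$ and $\pi(v)\in\Gamma_M(\pi(w))$. So $x$ and $y$ are joined by a chain of at most $M+1$ cells of level $n-1$, each meeting the next. Assumption~\ref{A2} and \eqref{oscV} give
\[
c_0^{-1}r^n\le d(x,y)\le(M+1)c_0r^{n-1},\qquad|f(x)-f(y)|^p\lesssim\sigma^{-n}\hE_p(f).
\]
On the other hand, \eqref{hw} gives $h_w(x)-h_w(y)=1$ and $0<\hE_p(h_w)\lesssim\sigma^n$. Hence the supremum in (3) is comparable to $\sigma^{-n}=r^{n\tau}\asymp d(x,y)^\tau$.

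\smallskip\noindent
{\bf The case $p=2$.} The functional $\hE_2$ is the quadratic form of the symmetric bilinear form
\[
\hE_2(f,g)=\Lim_m\ \sigma^m\sum_{\{u,v\}\subseteq T_m,\ u\sim v}\big(f(x_u)-f(x_v)\big)\big(g(x_u)-g(x_v)\big).
\]
By (1) and (2), it is closed and Markovian, and its domain is a dense subspace of $C(K)$. It is therefore a regular Dirichlet form on $L^2(K,\mu)$. Suppose that $g$ is constant on a neighborhood $U$ of $\supp f$. If $u\sim v$ and $f(x_u)\ne f(x_v)$, then one of $x_u,x_v$ lies in $\supp f$. For large $m$ both then lie in $U$, so $g(x_u)=g(x_v)$. Thus every term of the sum vanishes for large $m$, and $\hE_2(f,g)=0$. This proves (4).
\end{proof}

We end with three remarks on the further statements that accompany these theorems in \cite{K}.

\begin{remark}
Assumption~\ref{A2} was used only in Proposition~\ref{decay} and in the two-sided estimate. Theorem~\ref{T1} therefore needs only Assumption~\ref{A1}. So do Theorem~\ref{T3} and parts (1), (2) and (4) of Theorem~\ref{T2}, if $p>\dim_{AR}(K,d)$ is replaced by $C_m\to0$.
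\end{remark}

\begin{remark}
Let $C_{m,n}$, $D_{m,n}$ and $R_{m,n}$ be our constants with the suprema restricted to $T_n$. Kigami also constructs an energy under the level-by-level hypothesis that $C_{m,n}D_{m,n}\asymp1$ for $n\ge1$ and that $C_m$ decays exponentially \cite[Assumption 6.2]{K}. The same proofs cover this case if one keeps track of the levels. They give
\[
C_{k+m,n}\le c_*C_{k,n}C_{m,n+k},\qquad D_{k+m,n}\le LD_{k,n}D_{m,n+k}.
\]
Hence $s_n=D_{n-1,1}$ tends to infinity, and $D_{m,n}\asymp1/C_{m,n}\asymp s_{n+m}/s_n$. Lemma~\ref{low}(1) gives condition (b) with $C_{m,|w|+k}$ on the left, and \eqref{contr} then holds for $t_m=\sup_{n\ge1}(C_{m,n}R_{m,n})^{1/p}$. Thus $R_{m,n}\lesssim s_{n+m}/s_n$. With $s_n$ in place of $\sigma^n$, and the finite connected graph $T_1$ in place of the root, this section yields parts (1), (2) and (4) of Theorem~\ref{T2}.
\end{remark}

\begin{remark}
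For $p=2$, Theorem~\ref{T2} shows that $(\hE_2,\W^2)$ is a local resistance form whose resistance metric is comparable to $d^\tau$. These are the only properties of the form used in \cite[Theorem 8.6]{K}, where sub-Gaussian heat kernel bounds are deduced from the general theory in \cite{K12}. That deduction applies unchanged to our form, and we do not repeat it.
\end{remark}

\appendix
\section{Comparison of the assumptions}

We check that the hypotheses of \cite{K} imply ours, with $M=M_*$.

The theorems in the introduction of \cite{K} are stated under its Assumption 2.15. This contains Assumption~\ref{A1}(1) and (3) and the bound $\diam K_w\le c_0r^{|w|}$. It also contains the following conditions, for some $c>0$.
\begin{enumerate}
\item[(i)] No cell is covered by the other cells of its level.
\item[(ii)] Each $K_w$ contains a ball $B_d(x,cr^{|w|})$.
\item[(iii)] If $d(x,y)<cr^n$, then $x\in K_u$ and $y\in K_{u'}$ for some $u\in T_n$ and $u'\in\Gamma_M(u)$.
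\item[(iv)] $\pi(\Gamma_{M+1}(u))\subseteq\Gamma_M(\pi(u))$ for all $u$.
\end{enumerate}

To get Assumption~\ref{A1}(2), choose $k_0$ with $(M+1)c_0r^{k_0}<c$. Let $z\in S^{k_0}(w)$ be such that $K_z$ contains the center of the ball in (ii). Every cell indexed by $\Gamma_M(z)$ then lies in $K_w$, so $\Gamma_M(z)\subseteq S^{k_0}(w)$ by (i).

To get Assumption~\ref{A2}, let $w,v\in T_n$, $x\in K_w$ and $y\in K_v$ with $d(x,y)<cr^{n+2}$. Choose $w'\in S^2(w)$ and $v'\in S^2(v)$ with $x\in K_{w'}$ and $y\in K_{v'}$. By (iii), $v'\in\Gamma_{M+2}(w')$. Condition (iv) and the triangle inequality give $\pi(v')\in\Gamma_{M+1}(\pi(w'))$, and a second use of (iv) gives $v\in\Gamma_M(w)$. Thus $d(K_w,K_v)\ge cr^{n+2}$ whenever $v\notin\Gamma_M(w)$.

The body of \cite{K} also works under weaker, metric-free hypotheses (Assumptions 2.6, 2.7, 2.10 and 2.12), and these imply Assumption~\ref{A1}. The cells are assumed to shrink to a point along each ray of $T$, so their diameters tend to zero uniformly by K\"onig's lemma. The rest of (1) and (3) is assumed explicitly. For (2), Assumption 2.10 there provides $m_0$ such that each $w$ has some $z\in S^{m_0}(w)$ with $\Gamma_1(z)\subseteq S^{m_0}(w)$. Starting from $z_0=w$, choose $z_{j+1}\in S^{m_0}(z_j)$ in this way. Then $\pi^{m_0}(\Gamma_{j+1}(z_{j+1}))\subseteq\Gamma_j(z_j)$, so $\Gamma_j(z_j)\subseteq S^{jm_0}(w)$ by induction. Take $k_0=Mm_0$.

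\end{document}
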